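\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nullity}{\operatorname{nullity}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}

\title{Linear Rate Regions in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear rate region of a network can depend on the characteristic of the field.
The known characteristic-dependent linear rank inequalities separate a finite set of primes from the rest.
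We determine all the possibilities: a set of characteristics is the failure set of a linear rank inequality
if and only if it is a recursively enumerable set of primes or a cofinite set containing $0$.
A fixed number of variables suffices, and all these sets arise from bounds on one network with seven messages.
We also show that every computable sequence of down-closed polytopes in a unit cube, one for each prime,
occurs as a face of the linear rate regions of a single network.
\end{abstract}

\section{Introduction}

A \emph{network} is a finite directed acyclic multigraph with $m$ messages.
Each message is generated at one node and demanded at certain others.
In a $(k_1,\dots,k_m,n)$ \emph{linear solution} over a field $F$, message $i$ is a vector in $F^{k_i}$,
and each edge carries a vector in $F^n$ that is a linear function of the inputs to its tail.
Every demanded message must be a linear function of the inputs to the node demanding it.
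The \emph{linear rate region} is the closure of the set of vectors $(k_1/n,\dots,k_m/n)$ obtained in this way.
It is convex and \emph{down-closed}, meaning that lowering a coordinate toward $0$ never leaves it.
The \emph{average} and \emph{uniform linear capacities} are the suprema over the region
of the mean and the minimum of the coordinates.

The region depends only on the characteristic $p$ of $F$, and we denote it by $R_p(\Net)$, allowing $p=0$.
Indeed, the solutions with given dimensions are the zeros of finitely many integer polynomials.
If there is a zero over $F$, the Nullstellensatz gives one over a finite extension of the prime field.
Restricting scalars then multiplies all dimensions by the same factor.

For subspaces of a finite-dimensional vector space, $H(A,B,\dots)$ is the dimension of their sum,
$H(A|B)=H(A,B)-H(B)$, and $I(A;B)=H(A)-H(A|B)$.
We identify a vector of linear forms with its row space.
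A \emph{linear rank inequality} is a homogeneous linear inequality with integer coefficients in such dimensions.
By the argument above, its validity depends only on the characteristic.
Its \emph{failure set} consists of the characteristics in which it has a counterexample.
Similarly, the failure set of a bound on the rates of $\Net$ consists of those $p$
for which some point of $R_p(\Net)$ violates the bound.

Blasiak, Kleinberg, and Lubetzky \cite{BKL} and Dougherty, Freiling, and Zeger \cite{DFZ}
found inequalities that separate characteristic $2$ from the others.
The latter paper also computed the linear rate regions of the Fano and non-Fano networks;
each has one region for $p=2$ and another for odd $p$.
Characteristic $3$ was treated in \cite{DFZ3}, and finite and cofinite sets of primes in \cite{DR,PS};
see also \cite{Charm}.
In these constructions the number of variables grows with the primes involved.
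Recently, Sun \cite{Sun} showed that linear rank cones on $20$ variables are not polyhedral,
and validity of linear rank inequalities was proved undecidable \cite{Chen1,Dioph}.
Chen \cite{Chen2} realized very general convex sets as linear images of rank cones and of their faces.
These results behave in the same way over every field, so they leave open how the cones vary with the characteristic.

Call a set of characteristics \emph{admissible} if it is a recursively enumerable (r.e.) set of primes,
or if it contains $0$ and all but finitely many primes.
We prove the following.
\begin{itemize}
\item The failure sets of linear rank inequalities are exactly the admissible sets,
and a fixed number of variables suffices for all of them (Theorem~\ref{thm:class}).
For example, some inequality fails exactly for the primes $p\equiv1\pmod 4$.
\item One network with seven messages has every admissible set as the failure set of a linear bound
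(Theorem~\ref{thm:univ}).
Its regions in distinct characteristics are pairwise incomparable,
and time-sharing among finitely many fields never attains all of its linear rates.
\item A face of $R_p(\Net)$ can be prescribed separately for every prime $p$,
subject to an effectiveness condition (Theorem~\ref{thm:face}).
\item Every valid linear bound with nonnegative integer coefficients on a linear rate region
follows directly from a linear rank inequality (Theorem~\ref{thm:complete}).
This bears on the question in \cite{DFZ} of whether such inequalities can reproduce
all bounds obtained by matrix computations.
\end{itemize}

The proofs borrow several ideas.
Encoding equations by incidences goes back to von Staudt;
see \cite{DFZpoly} for polynomial equations and networks, and \cite{KPY} for matrices.
From Chen \cite{Chen1,Chen2}, who credits the doubling argument of \cite{Sun}, we take three devices:
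doubling a potential along a computation to discount errors,
selecting a program by a quadratic form,
and accumulating binary digits along a tree.
Theorem~\ref{thm:face} is modeled on the compact section theorem of \cite{Chen2}.
The new ingredient is Lemma~\ref{lem:rules}, a matrix calculus for such computations
in which the machine can test whether an integer it has computed is zero in the field.
The test uses a commutation relation of Weyl type;
the Weyl algebra was used for matroid representability in \cite{KPY}.

Our networks are large, and the violations in Theorem~\ref{thm:univ} can be extremely small.
We do not decide whether linear capacity over a fixed finite field can be approximated by an algorithm,
nor whether the regions $R_p(\Net)$ converge as $p\to\infty$.

Constants implied by $O(\cdot)$ depend only on the equations, rules, or machine under discussion.
They never depend on the field or on any dimension.

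\section{Matrix networks}
\label{sec:matrix}

We start by turning approximate codes into solutions.
Assign a subspace $X_i$ to each message and a subspace $Y_e$ to each edge.
Let $\mathrm{In}(v)$ list the subspaces of the in-edges and source messages of a node $v$, and put
\begin{equation}
\begin{split}
\Xi={}&\sum_i H(X_i)-H(X_1,\dots,X_m)\\
&+\sum_{e=(v,v')}H(Y_e|\mathrm{In}(v))+\sum_{v\text{ demands }i}H(X_i|\mathrm{In}(v)).
\end{split}
\label{eq:Xi}
\end{equation}
The following argument is essentially the one used for edge removal with linear codes \cite{JEH}.

\begin{lemma}
\label{lem:round}
If $H(Y_e)\le n$ for every edge, then there is a $(k_1,\dots,k_m,n)$ linear solution
with $k_i\ge H(X_i)-\Xi$ for all $i$.
\end{lemma}

\begin{proof}
After choosing bases, each subspace becomes a surjective linear map defined on the dual $\Omega$ of the ambient space.
Whenever $H(Y|W)=\epsilon$, there is a linear map $f$ such that $Y-f(W)$ has rank $\epsilon$.
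Take these maps, for the conditional terms of \eqref{eq:Xi}, as edge and decoding functions.
All the identities $Y=f(W)$ hold on a subspace $\Omega_0$ whose codimension is at most the sum of those terms.

The image $U$ of $\Omega_0$ in $\bigoplus_iF^{H(X_i)}$ therefore has codimension at most $\Xi$.
Restrict message $i$ to $U\cap F^{H(X_i)}$, which has dimension at least $H(X_i)-\Xi$.
Every tuple of restricted messages is the image of some $\omega\in\Omega_0$.
By induction along the network, edge $e$ then carries $Y_e(\omega)$, and every demand is met.
\end{proof}

A \emph{system} $\Sigma$ is a finite list of equations $f=0$,
where each $f$ is an integer polynomial in noncommuting variables.
When square matrices of a common size are substituted for the variables,
their \emph{defect} is $\Delta=\sum_f\rank f$.

\begin{theorem}
\label{thm:matrix}
Let $\Sigma$ be a system and let $g_1,\dots,g_t$ be integer polynomials in its variables.
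There is a network with messages $a,b,c,d,m_1,\dots,m_t$ that has the following properties over every field.
\begin{enumerate}
\item[(i)] Given $n\times n$ matrices of defect $\Delta$, there is a linear solution with edge dimension $n$ and
\[
k_a,k_b,k_c,k_d\ge n-\Delta,\qquad k_j\ge\nullity g_j-\Delta\quad(1\le j\le t).
\]
\item[(ii)] Every linear solution has $k_a,k_b,k_c,k_d\le n$.
If $\delta=4n-k_a-k_b-k_c-k_d$, then there are matrices of size at most $n$ with
\[
\Delta=O(\delta),\qquad k_j\le\nullity g_j+O(\delta)\quad(1\le j\le t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that the variables are $x_0=1,x_1,\dots,x_s$, that every $g_j$ is a variable,
and that every equation has the form $x_l=x_jx_i$ or $x_l=x_i+x_j$.
To arrange this, name all intermediate sums and products,
express $x=0$ as $x=x+x$, and define negatives by $0=x+x'$.
Matrices for the old system extend with the same defect.
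In the other direction, each new variable is within rank $O(\Delta)$ of the polynomial it names.

A \emph{link} computed from a list is the only out-edge of a new node that receives the list.
Its head forwards it wherever it is needed.
We write $\text{list}\to\text{message}$ for a receiver.
For $0\le i\le s$, include the following links and receivers.
\[
\begin{array}{c|c|c|c}
\text{link}&\text{computed from}&\text{receiver}&\text{intended value}\\ \hline
u_i&a,b&u_i,a\to b&b-x_ia\\
v_i&b,c&v_i,b\to c&c-x_ib\\
w_i&a,c&w_i,a\to c&c-x_ia\\
s_i&a,b,c&s_i,a,b\to c&c-b-x_ia
\end{array}
\]
Add the receivers $u_0,b\to a$ and $v_0,c\to b$.

A \emph{test} $(y\mid W)$ consists of a new link $y'$ computed from $y,d$, with intended value $y+d$, and two receivers
\[
y',a,b,d\to c,\qquad y',W\to d.
\]
For every $i$ include the tests
\begin{equation}
(w_i\mid u_i,v_0),\quad(w_i\mid u_0,v_i),\quad(s_i\mid w_i,b),\quad(s_i\mid v_0,a).
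\label{eq:tests}
\end{equation}
Include $(w_l\mid u_i,v_j)$ for each equation $x_l=x_jx_i$,
and $(w_l\mid s_i,u_j)$ for each equation $x_l=x_i+x_j$.
Finally, if $g_j=x_i$, include an \emph{output link} $h_j$ computed from $a,m_j$,
and a receiver $h_j,u_i\to b,m_j$.

For (i), give $a,b,c,d$ dimension $n$ and give $m_j$ dimension $\nullity g_j$.
Use the intended values, and let $h_j$ carry $m_j$ together with a basis for the rows of $g_ja$.
The only terms of \eqref{eq:Xi} that can be nonzero come from the receivers $y',W\to d$ belonging to equations.
Each is at most the rank of the error in that equation.
Thus $\Xi\le\Delta$, and Lemma~\ref{lem:round} applies.

For (ii), each of $a,b,c,d$ can be recovered from one link and the other three messages,
so its dimension is at most $n$.
Shorten all four to their least dimension $k\ge n-\delta$.

Consider a test. Its first receiver gives $H(y'|d)\ge k$, so
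$H(y|y',d)=H(y)-H(y'|d)\le\delta$.
Its second receiver gives
\[
H(y,W)+k=H(y,W,d)\le H(y',W,d)+\delta=H(y',W)+\delta\le n+H(W)+\delta.
\]
Hence $H(y|W)\le2\delta$.

The receivers in the table show that there are $k\times k$ matrices for which
\[
\hat u_i=b-\alpha_ia,\quad\hat v_i=c-\beta_ib,\quad\hat w_i=c-\gamma_ia,\quad\hat s_i=c-\sigma_ib-\tau_ia
\]
are functions of the corresponding links.
Each has codimension at most $\delta$ in its link.
So every test gives $H(\hat y|\hat W)\le4\delta$, where messages in $W$ are left unchanged.
The two extra receivers show that $\alpha_0$ and $\beta_0$ have nullity at most $\delta$.
Write $\approx$ for equality up to a matrix of rank $O(\delta)$.
After changing the basis of $b$ and then that of $c$, we have $\alpha_0\approx\beta_0\approx I$.

Now $H(\hat w_l|\hat u_i,\hat v_j)=\rank(\gamma_l-\beta_j\alpha_i)$,
and the other tests are evaluated by the same elimination.
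The four tests \eqref{eq:tests} give
\[
\gamma_i\approx\alpha_i,\qquad\gamma_i\approx\beta_i,\qquad\tau_i\approx\gamma_i,\qquad\sigma_i\approx I.
\]
The tests of the equations give $\gamma_l\approx\beta_j\alpha_i$ or $\gamma_l\approx\tau_i+\sigma_i\alpha_j$.
Thus $x_0=I$ and $x_i=\gamma_i$ for $i\ge1$ have defect $O(\delta)$.
If $g_j=x_i$, then
\[
2n\ge H(h_j,u_i)\ge H(\hat u_i,b,m_j)=k+\rank\alpha_i+k_j,
\]
and so $k_j\le\nullity\alpha_i+2\delta\le\nullity x_i+O(\delta)$.
\end{proof}

\section{Matrix equations from rewriting rules}
\label{sec:rules}

Fix disjoint finite sets $\LL$ of \emph{left letters}, $\RR$ of \emph{right letters}, and $\QQ$ of \emph{states}.
A \emph{word} is a string in $\LL^*\QQ\RR^*$; in particular it contains exactly one state.
We treat letters, states, and two further symbols $\lm$ and $\rmk$ as matrix variables,
and we write $[w]$ for the product $\lm w\rmk$.

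A \emph{rule} is a formal expression
\[
\lambda_1+\dots+\lambda_k\preceq\nu_1+\dots+\nu_l
\]
in words. Repetitions are allowed and are abbreviated by integer coefficients.
A \emph{context} is a pair $(u,v)\in\LL^*\times\RR^*$.
For a nonnegative function $\mu$ on words, the \emph{excess} of the rule in this context is
\[
\max\Bigl(0,\ \sum_i\mu(u\lambda_iv)-\sum_j\mu(u\nu_jv)\Bigr).
\]
There are two special states, $z_=$ and $z_{\ne}$.
A word $uz_=v$ is \emph{forbidden over $F$} if the integer $|v|$ is nonzero in $F$.
A word $uz_{\ne}v$ is forbidden over $F$ if $|v|$ is zero in $F$.

\begin{lemma}
\label{lem:rules}
For every finite list of rules there is a system without constant terms
that has the following properties over every field $F$.
\begin{enumerate}
\item[(i)] For matrices of defect $\Delta$, the function $w\mapsto\rank[w]$
has excess $O((|u|+|v|+1)\Delta)$ for every rule and every context $(u,v)$.
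Also, $\rank[w]=O(|w|\Delta)$ whenever $w$ is forbidden over $F$.
\item[(ii)] Let $\mu$ be a finitely supported function from words to nonnegative integers
that vanishes on the words forbidden over $F$.
Let $E$ be the sum of its excesses over all rules and contexts.
Then there are matrices of size $\sum_w\mu(w)(|w|+3)$ with defect $O(E)$
and with $\rank[w]=\mu(w)$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each rule put $L=\diag(\lambda_1,\dots,\lambda_k)$ and $N=\diag(\nu_1,\dots,\nu_l)$.
Introduce matrices of new variables: $T$ of shape $k\times l$, $S$ of shape $l\times k$,
and $P,P'$ of shape $l\times l$.
Letting single letters act entrywise, include the entries of
\begin{align}
L&=TNS,&N&=PN=NP',\label{eq:main}\\
xT&=TxP,&xP&=PxP&&(x\in\LL\cup\{\lm\}),\label{eq:left}\\
Sy&=P'yS,&P'y&=P'yP'&&(y\in\RR\cup\{\rmk\}).\label{eq:right}
\end{align}
With two more variables $D$ and $D'$, include also
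\begin{equation}
Dy=yD+y\quad(y\in\RR),\qquad D\rmk=0,\qquad z_=D=0,\qquad z_{\ne}=D'D.
\label{eq:D}
\end{equation}

\emph{Proof of (i).}
One use of one of these equations changes a product by a matrix of rank at most $\Delta$.
Write $\lm u=x_1\cdots x_j$.
Using \eqref{eq:left} a total of $2j-1$ times, we change $x_1\cdots x_jT$
first into $Tx_1Px_2P\cdots x_jP$ and then into $Tx_1\cdots x_jP$.
In the same way, \eqref{eq:right} changes $Sv\rmk$ into $P'v\rmk S$.
Together with \eqref{eq:main}, this gives
\[
\rank\bigl(\lm uLv\rmk-T(\lm uNv\rmk)S\bigr)=O((|u|+|v|+1)\Delta).
\]
The matrices $\lm uLv\rmk$ and $\lm uNv\rmk$ are block diagonal,
with blocks $[u\lambda_iv]$ and $[u\nu_jv]$ respectively.
This proves the bound on the excess.

By \eqref{eq:D}, the product $Dv\rmk$ is within rank $(|v|+1)\Delta$ of $|v|\cdot v\rmk$.
So, up to rank $(|v|+2)\Delta$, we have
\[
|v|\cdot[uz_=v]=0\qquad\text{and}\qquad[uz_{\ne}v]=|v|\cdot\lm uD'v\rmk.
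\]
This proves the bound for both kinds of forbidden words.

\emph{Proof of (ii).}
For each word $w$, take $\mu(w)$ copies of the string $[w]$.
Introduce a basis vector for each of the $|w|+3$ \emph{cuts} of each copy,
that is, for each position before, between, or after its symbols.
A symbol acts on a basis vector by moving the cut one place to the left
if that symbol stands immediately left of the cut.
Otherwise it acts as zero.
The symbols $\lm$ and $\rmk$ occur only at the ends of strings, so $\rank[w]=\mu(w)$.

Fix a rule. For each context $(u,v)$, choose linear maps
\[
\bigoplus_iF^{\mu(u\lambda_iv)}\xrightarrow{\ \iota\ }\bigoplus_jF^{\mu(u\nu_jv)}
\xrightarrow{\ \pi\ }\bigoplus_iF^{\mu(u\lambda_iv)}
\]
such that the rank of $I-\pi\iota$ equals the excess.
The \emph{left cuts} of the context are the cuts of $\lm u$,
and its \emph{right cuts} are those of $v\rmk$; both ends are included in each case.

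Let $V$ be the space with the basis described above.
A vector $\xi$ in the first direct sum and a left or right cut $\theta$ determine a vector $\xi_\theta\in V^k$.
Its $i$th component combines the copies of $[u\lambda_iv]$, cut at $\theta$, with the coefficients given by $\xi$.
Likewise a vector $\eta$ in the middle direct sum determines $\eta_\theta\in V^l$.
A word has only one state, so the index $i$ and the word $u\lambda_iv$ determine the context,
and similarly for $\nu_j$.
Different contexts therefore involve different basis vectors of $V^k$, and of $V^l$.
We may thus define
\begin{align*}
T\eta_\theta&=(\pi\eta)_\theta,&P\eta_\theta&=\eta_\theta&&\text{for left cuts }\theta,\\
S\xi_\theta&=(\iota\xi)_\theta,&P'\eta_\theta&=\eta_\theta&&\text{for right cuts }\theta,
\end{align*}
with each map zero on all remaining basis vectors.

A symbol either annihilates a left cut or moves it to the preceding left cut,
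and it does the same in all components.
This gives \eqref{eq:left}.
The same reasoning gives \eqref{eq:right} at every right cut other than the first.
At the first right cut, and on basis vectors that are not right cuts,
both sides of each equation in \eqref{eq:right} vanish.
The maps $L$ and $N$ move the first right cut to the last left cut, and they annihilate all other basis vectors.
Hence $N=PN=NP'$, and the rank of $L-TNS$ is the total excess of the rule.
Each entry of $L-TNS$ has at most this rank.

Finally, let $D$ multiply a basis vector by $|v|$ if the string after its cut is $v\rmk$ with $v\in\RR^*$,
and by $0$ otherwise.
The first two equations of \eqref{eq:D} then hold.
Let $D^+$ be obtained by inverting the nonzero diagonal entries of $D$, and put $D'=z_{\ne}D^+$.
The last two equations hold because $\mu$ vanishes on forbidden words.
\end{proof}

We will apply the lemma to computations.
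A \emph{machine} is a finite list of instructions $\lambda\mapsto\lambda'$ between words.
Such an instruction rewrites $u\lambda v$ as $u\lambda'v$, and at most one instruction applies to any word.
The run $c_0,c_1,\dots$ on an input $v$ starts at $c_0=\lend q_0v\rend$,
where $\lend\in\LL$ and $\rend\in\RR$ mark the ends of the tape.
Every Turing machine can be written in this form by using left and right copies of its alphabet \cite{Post}.
Our machines never halt, and $|c_s|=O(|v|+s+1)$.

A machine has two distinguished states, $q_=$ and $q_{\ne}$.
Each is by itself the left side of an instruction.
At a word $uq_=v$ the machine \emph{announces} the condition $|v|=0$,
and at $uq_{\ne}v$ it announces $|v|\ne0$.
It can announce either condition for any positive integer it has computed.
To do so, it moves past all of its data and lays out a right-hand string of that length.
The states $z_=$ and $z_{\ne}$, and the states named by capital letters below, are not states of the machine.

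\section{Universal network}
\label{sec:univ}

\begin{theorem}
\label{thm:univ}
For every network, the failure set of a linear bound with rational coefficients is admissible.
Conversely, there are a network $\Univ$ with messages $a,b,c,d,m_1,m_2,m_3$ and a positive integer $\kappa$
such that every admissible set is, for some $e\ge1$, the failure set of
\begin{equation}
(2e-1)r_1+(e^2-1)r_2+2r_3+\kappa e^4(r_a+r_b+r_c+r_d)\le e^2+1+4\kappa e^4.
\label{eq:bound}
\end{equation}
The point $(1,1,1,1,0,1,1)$ is achievable over every field and satisfies all these bounds with equality.
\end{theorem}

\begin{proof}
A bound fails at a prime $p$ exactly when some linear solution over $\mathbb F_p$ violates it.
Such solutions can be enumerated, so the primes in the failure set form an r.e.\ set.
If the bound fails in characteristic $0$, then a solution over $\mathbb Q$ violates it.
This solution can be reduced modulo every prime not dividing its denominators.
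The first assertion follows.

For the converse, fix a standard numbering $e=1,2,\dots$ of the programs
that list conditions $N=0$ or $N\ne0$, with $N$ a positive integer.
Take a machine that, on input $1^e$, announces exactly the conditions listed by program $e$.
Let $S_e$ be the set of characteristics in which at least one of these conditions is true.
Every admissible set is some $S_e$.
For an r.e.\ set of primes, list $p=0$ for each of its members.
For a cofinite set containing $0$, list $N\ne0$, where $N$ is the product of the missing primes.
We will show that \eqref{eq:bound} has failure set $S_e$.

Take new states $M,A,B,Y$, and recall that $1$ is a right letter.
Use the rules
\begin{equation}
M\asymp Y+M1,\qquad A\asymp M1+A1,\qquad B\asymp A1+B1,\qquad Y\preceq\lend q_0,
\label{eq:select}
\end{equation}
where $\asymp$ stands for one rule in each direction.
For each instruction $\lambda\mapsto\lambda'$, use the rule
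\begin{equation}
2\lambda\preceq
\begin{cases}
\lambda'+z_=&\text{if }\lambda=q_=,\\
\lambda'+z_{\ne}&\text{if }\lambda=q_{\ne},\\
\lambda'&\text{otherwise.}
\end{cases}
\label{eq:double}
\end{equation}
Form the system of Lemma~\ref{lem:rules} and add an unconstrained variable $\zeta$.
Let $\Univ$ be the network of Theorem~\ref{thm:matrix} for
\[
g_1=1-[A\rend]\zeta,\qquad g_2=[M\rend],\qquad g_3=[B\rend].
\]
We always have $\nullity g_1\le\rank[A\rend]$.
Equality holds when $[A\rend]\zeta$ is a projection onto the image of $[A\rend]$.
Zero matrices have defect $0$ and give the point $(1,1,1,1,0,1,1)$.

\medskip
\textbf{Case (i): $p\in S_e$.}
In the run on $1^e$, let $c_T$ be the first word announcing a condition that is true in characteristic $p$.
The words $c_0,\dots,c_T$ are distinct, since the machine is deterministic.
Put $\mu(c_s)=2^s$ for $s\le T$.
Give the value $2^{T+1}$ to the word obtained from $c_T$ by replacing $q_=$ by $z_=$, or $q_{\ne}$ by $z_{\ne}$.
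This word is not forbidden.
Put $\mu(Y1^e\rend)=1$ and, for $0\le j\le e$,
\[
\mu(M1^j\rend)=1,\qquad\mu(A1^j\rend)=e-j,\qquad\mu(B1^j\rend)=\binom{e-j}{2}.
\]
Let $\mu$ vanish elsewhere. Then all excesses are $0$.
By Lemma~\ref{lem:rules}(ii) and Theorem~\ref{thm:matrix}(i), for some $n$ the point
\[
\Bigl(1,1,1,1,\ \frac en,\ 1-\frac1n,\ 1-\frac{e(e-1)}{2n}\Bigr)
\]
is achievable.
Since $(2e-1)e-(e^2-1)-e(e-1)=1$, this point violates \eqref{eq:bound} by $1/n$.

\medskip
\textbf{Case (ii): $p\notin S_e$.}
Take any linear solution in characteristic $p$,
and take the matrices of Theorem~\ref{thm:matrix}(ii), with defect $\Delta=O(\delta)$.
Every condition announced in the run on $1^e$ is false.
So all the words containing $z_=$ or $z_{\ne}$ that \eqref{eq:double} produces along this run are forbidden.
Lemma~\ref{lem:rules}(i) gives
\[
2\rank[c_s]\le\rank[c_{s+1}]+O((e+s)\Delta)\qquad(s\ge0).
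\]
Multiply by $2^{-s-1}$ and sum over $s$.
All ranks are at most $n$, so
\begin{equation}
\rank[c_0]=O(e\Delta).
\label{eq:start}
\end{equation}

Let $M_j=\rank[M1^j\rend]$, and define $A_j,B_j,Y_j$ in the same way.
For $0\le j\le e$, the rules \eqref{eq:select} give, with errors $O(e\Delta)$,
\[
M_j=Y_j+M_{j+1},\qquad A_j=M_{j+1}+A_{j+1},\qquad B_j=A_{j+1}+B_{j+1}.
\]
Define
\[
Q_j=2B_j+\bigl(1-2(e-j)\bigr)A_j+(e-j)^2M_j.
\]
Substituting the three relations gives $Q_j-Q_{j+1}=(e-j)^2Y_j+O(e^3\Delta)$.
Moreover, $Q_{e+1}=2B_{e+1}+3A_{e+1}+M_{e+1}\ge M_{e+1}$. Therefore
\begin{align*}
M_0&=Y_0+\dots+Y_e+M_{e+1}+O(e^2\Delta)\\
&\le Q_0+Y_e+O(e^4\Delta)&&[\text{since }(e-j)^2\ge1\text{ for }j<e]\\
&\le Q_0+O(e^4\Delta)&&[\text{by }Y\preceq\lend q_0\text{ and \eqref{eq:start}}].
\end{align*}
That is,
\[
(2e-1)A_0-(e^2-1)M_0-2B_0\le O(e^4\Delta).
\]
Up to $O(\delta)$, the dimensions $k_1,k_2,k_3$ are at most $A_0$, $n-M_0$, and $n-B_0$ respectively.
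Hence
\[
(2e-1)k_1+(e^2-1)k_2+2k_3\le(e^2+1)n+\kappa e^4\delta
\]
for an integer $\kappa$ that is independent of $e$ and of the field.
Dividing by $n$ gives \eqref{eq:bound}.
\end{proof}

\begin{corollary}
The regions $R_p(\Univ)$ are pairwise incomparable under inclusion.
For each prime $q$, the region $R_q(\Univ)$ is not contained in the closed convex hull of all the others.
\end{corollary}

\begin{proof}
Apply the theorem to $\{q\}$ and to its complement, both of which are admissible.
\end{proof}

\begin{corollary}
For every admissible set $S$ there are a network and a rational number $C$ such that
the average linear capacity exceeds $C$ in the characteristics in $S$ and equals $C$ in all others.
\end{corollary}

\begin{proof}
Let $S=S_e$.
Take $\kappa e^4$ disjoint copies of the part of $\Univ$ that involves only $a,b,c,d$.
Add $2e-1$ messages of type $m_1$, $e^2-1$ of type $m_2$, and two of type $m_3$.
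Give each added message its own output link and receiver in every copy.

Suppose $p\notin S$.
In any solution, fix to zero all added messages except a longest one of each type.
Each copy then carries a solution of $\Univ$.
Averaging \eqref{eq:bound} over the copies shows that the sum of all the original rates
is at most $e^2+1+4\kappa e^4$.

The codes built above from matrices of defect $0$ can be used in all copies at once.
The zero matrices attain this sum over every field, and the matrices of Case (i) exceed it when $p\in S$.
Take $C$ to be this sum divided by the number of messages.
\end{proof}

\section{Networks with prescribed faces}
\label{sec:face}

In a matrix network, the equations $r_a=r_b=r_c=r_d=1$ cut out a face of the linear rate region.
We now prescribe this face exactly, for all primes at once.

\begin{theorem}
\label{thm:face}
For each prime $p$, let $K_p\subseteq[0,1]^t$ be nonempty, closed, convex, and down-closed.
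Suppose that the set of pairs $(p,\xi)$ with $\xi\in(\mathbb Q\cap[0,1])^t$ and $\xi\notin K_p$ is r.e.
Then there is a network $\Net$ with $t+4$ messages such that, for every prime $p$,
\[
\{\,r:(1,1,1,1,r)\in R_p(\Net)\,\}=K_p.
\]
\end{theorem}

\begin{proof}
Use the vectors $\beta\in\{0,1\}^t$ as right letters.
For a string $v=\beta^{(j)}\cdots\beta^{(1)}$ of them, put $\xi(v)=\sum_{i\le j}2^{-i}\beta^{(i)}$.
Take a machine that, on input $v$, announces exactly the conditions $q\ne0$
for the primes $q$ with $\xi(v)\notin K_q$.
With new states $M,X_1,\dots,X_t$, use the rules
\begin{gather}
\sum_\beta4M\beta\preceq M,\qquad
X_h\preceq\sum_\beta(2X_h\beta+2\beta_hM\beta),\qquad X_h\preceq M,\label{eq:digits}\\
M\preceq\lend q_0,\qquad q_{\ne}\preceq z_{\ne},\qquad
\lambda\preceq2\lambda'\ \text{ for each instruction }\lambda\mapsto\lambda'.\label{eq:halve}
\end{gather}

We first describe the intended weights.
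Fix $p$ and $\xi\in K_p$.
Choose binary expansions of the coordinates of $\xi$, writing $1=0.11\ldots$ if needed,
and let $v_j$ record the first $j$ digits.
Put
\[
\phi(Mv_j\rend)=4^{-j},\qquad\phi(X_hv_j\rend)=2^{-j}\bigl(\xi_h-\xi_h(v_j)\bigr).
\]
For all $j,s\ge0$, add weight $4^{-j}2^{-s}$ to the $s$th word of the run on $v_j$.
If that word is $uq_{\ne}v$, add the same weight to $uz_{\ne}v$.
Direct substitution shows that all excesses of $\phi$ are $0$.
Since $K_p$ is down-closed, it contains every $\xi(v_j)$.
So every prime announced in these runs differs from $p$,
and $\phi$ vanishes on the words forbidden in characteristic $p$.
The words involved have length $O(j+s+1)$. Hence
\[
\sum_w\phi(w)(|w|+3)\le\Lambda
\]
for an integer $\Lambda$ that is independent of $p$ and $\xi$.

Take the system of Lemma~\ref{lem:rules}, and with new variables add the equations
\begin{equation}
\alpha_i\alpha'_i=[M\rend],\qquad\alpha_i\alpha'_j=0\qquad(1\le i,j\le\Lambda,\ i\ne j).
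\label{eq:cap}
\end{equation}
For matrices of size $n$, these can be solved whenever $\Lambda\rank[M\rend]\le n$.
In general they imply $\Lambda\rank[M\rend]\le n+\Delta$.
With further new variables, put
\[
g_h=1-\sum_{i=1}^\Lambda\gamma_{hi}[X_h\rend]\gamma'_{hi}.
\]
The largest nullity of $g_h$, over all choices of the $\gamma_{hi}$ and $\gamma'_{hi}$,
is $\min(n,\Lambda\rank[X_h\rend])$.
Let $\Net$ be the resulting network of Theorem~\ref{thm:matrix}.

\medskip
\emph{The face contains $K_p$.}
Given $\xi\in K_p$, take the weights above and put $\mu=\lfloor N\phi\rfloor$ for a large integer $N$.
This function has finite support.
By dominated convergence, the total rounding loss satisfies
\[
\sum_w\bigl(N\phi(w)-\mu(w)\bigr)\le\sum_w\min\bigl(1,N\phi(w)\bigr)=o(N).
\]
Each word occurs in only boundedly many pairs of a rule and a context, so the total excess of $\mu$ is $o(N)$.
Lemma~\ref{lem:rules}(ii) gives matrices of defect $o(N)$, which we pad with zeros to size $n=\Lambda N$.
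They satisfy $\rank[M\rend]=N$ and $\rank[X_h\rend]=\lfloor N\xi_h\rfloor$.
So we can solve \eqref{eq:cap} and make $\nullity g_h=\Lambda\lfloor N\xi_h\rfloor$.
Applying Theorem~\ref{thm:matrix}(i) and letting $N\to\infty$ gives $(1,1,1,1,\xi)\in R_p(\Net)$.

\medskip
\emph{The face is contained in $K_p$.}
Take linear solutions whose rates tend to $(1,1,1,1,r)$.
The matrices of Theorem~\ref{thm:matrix}(ii) then have $\Delta/n\to0$.
Pass to a subsequence along which $\rank[w]/n$ has a limit $\psi(w)$ for every word $w$.
By Lemma~\ref{lem:rules}(i), all excesses of $\psi$ are $0$, and $\psi$ vanishes on forbidden words.
Put
\[
m(v)=\Lambda4^{|v|}\psi(Mv\rend),\qquad x_h(v)=\Lambda4^{|v|}\psi(X_hv\rend).
\]
Then $m(\varnothing)\le1$ by \eqref{eq:cap}, and $r_h\le x_h(\varnothing)$.
The rules \eqref{eq:digits} give
\begin{equation}
\sum_\beta m(\beta v)\le m(v),\quad
x_h(v)\le\frac12\sum_\beta\bigl(x_h(\beta v)+\beta_hm(\beta v)\bigr),\quad x_h(v)\le m(v).
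\label{eq:tree}
\end{equation}
If $\xi(v)\notin K_p$, then the run on $v$ eventually announces $p\ne0$.
By the rule $q_{\ne}\preceq z_{\ne}$, the announcing word has $\psi=0$.
Following \eqref{eq:halve} backward along the run gives $m(v)=0$.

Fix $j$.
Put $\ell(v)=m(v)-\sum_\beta m(\beta v)$ for $|v|<j$, and $\ell(v)=m(v)$ for $|v|=j$.
These weights are nonnegative, they vanish unless $\xi(v)\in K_p$, and their sum is $m(\varnothing)\le1$.
Since $K_p$ is convex and contains $0$, it contains $\sum_{|v|\le j}\ell(v)\xi(v)$.
Also, $m(v)$ is the sum of $\ell$ over the strings of length at most $j$ that end in $v$.
Iterating \eqref{eq:tree} therefore gives
\[
r_h\le\sum_{|v|<j}\sum_\beta2^{-|v|-1}\beta_hm(\beta v)+2^{-j}\sum_{|v|=j}m(v)
\le\sum_{|v|\le j}\ell(v)\xi_h(v)+2^{-j}.
\]
As $K_p$ is closed and down-closed, letting $j\to\infty$ gives $r\in K_p$.
\end{proof}

For example, let $K_p$ be the convex hull of $(0,0)$ and the points $(j/p,\,1-j^2/p^2)$ for $0\le j\le p$.
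We obtain one network whose region in characteristic $p$ has a polygon with $p+2$ sides as a face.

\begin{corollary}
Let $S$ be a set of primes whose complement in the primes is r.e.
There is a network whose uniform linear capacity is $1$ for the primes in $S$ and less than $1$ for all other primes.
\end{corollary}

\begin{proof}
Take $t=1$, with $K_p=[0,1]$ for $p\in S$ and $K_p=\{0\}$ otherwise.
\end{proof}

\section{Linear rank inequalities from rate bounds}
\label{sec:lri}

Given a network, use the variables $X_i$ and $Y_e$ of Section~\ref{sec:matrix},
together with a variable $Z$ and one variable $Z_e$ for each edge.
Let $\Xi$ be as in \eqref{eq:Xi}, and put
\[
\Xi'=\sum_e\bigl(H(Y_e|Z,Z_e)+I(Y_e;Z_e)\bigr).
\]

\begin{theorem}
\label{thm:complete}
Let $w_0,w_1,\dots,w_m$ be nonnegative integers.
The bound $\sum_{i=1}^mw_ir_i\le w_0$ has the same failure set as the linear rank inequality
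\begin{equation}
\sum_{i=1}^mw_iH(X_i)\le w_0H(Z)+(w_1+\dots+w_m)\,\Xi+w_0\,\Xi'.
\label{eq:lri}
\end{equation}
\end{theorem}

\begin{proof}
Given a linear solution, let $X_i$ and $Y_e$ be the row spaces of its messages and of its edge vectors $y_e$.
Adjoin an independent vector $z$ of length $n$, and let $Z$ and $Z_e$ be the row spaces of $z$ and $y_e+z$.
Then $\Xi=\Xi'=0$, and \eqref{eq:lri} reads $\sum_iw_ik_i\le w_0n$.
So the inequality implies the bound.

Conversely, suppose the bound holds in a given characteristic.
Then every linear solution satisfies $\sum_iw_ik_i\le w_0n$.
This includes solutions with $n=0$, since any number of copies of one forms a solution with $n=1$.
For arbitrary subspaces we have
\[
H(Y_e)=H(Y_e|Z_e)+I(Y_e;Z_e)\le H(Z)+\Xi'.
\]
Lemma~\ref{lem:round} gives a solution with $n=H(Z)+\Xi'$ and $k_i\ge H(X_i)-\Xi$.
Applying the bound to this solution gives \eqref{eq:lri}.
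\end{proof}

Thus a bound found by any method, including the matrix computations of \cite{DFZ},
is always an immediate consequence of an explicit linear rank inequality whose compound terms vanish on codes.
We do not claim that this inequality can always be proved by the particular technique of \cite{DFZ}.

\begin{theorem}
\label{thm:class}
There is an integer $n_0$ such that the following are equivalent for every set $S$ of characteristics.
\begin{enumerate}
\item[(i)] $S$ is the failure set of a linear rank inequality.
\item[(ii)] $S$ is the failure set of a linear rank inequality in $n_0$ variables.
\item[(iii)] $S$ is an r.e.\ set of primes, or $S$ contains $0$ and all but finitely many primes.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (iii) implies (ii), apply Theorem~\ref{thm:complete} to the bounds \eqref{eq:bound}.
If $\Univ$ has $E$ edges, the resulting inequalities all have $n_0=2E+8$ variables.
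Clearly (ii) implies (i).

Finally, assume (i).
Enumerating tuples of subspaces over prime fields enumerates the primes in $S$.
If $0\in S$, there is a counterexample over $\mathbb Q$, which we may describe by integer matrices.
Modulo any prime dividing none of the nonzero minors of the matrix obtained by stacking them,
all the ranks are unchanged.
So $S$ contains all but finitely many primes, and (iii) holds.
\end{proof}

The inequality in (ii) can be computed from a program enumerating the set of primes.
In particular, no computable function of an inequality in $n_0$ variables
bounds the least prime at which it fails, when there is such a prime.
To see this, enumerate the $T$th prime if a given program halts after $T$ steps, and enumerate nothing otherwise.
A computable bound would then decide the halting problem.

\end{document}
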